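# A short proof of the Abreu–Shirai contact correlation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu and Shirai proved that the zeros of the Gaussian functions in Landau levels $n$ and $n+k$ repel at short range if $k=1$, attract if $k=2$, and are uncorrelated if $k\ge3$. We give a short proof, with exact values for all $n$ and $k$. It uses a first-order Taylor expansion, the change of variables formula, and one covariance of exponential variables. It needs no Kac–Rice theorem, Gaussian regression or special functions. In a separate section we also shorten the proof of their functional central limit theorem.

## 1. Statement and previous work

Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussians, with density $\pi^{-1}e^{-|\zeta|^2}$. Put
$$
f(z)=\sum_{j\ge0}\zeta_j\frac{z^j}{\sqrt{j!}},\qquad f_n=\frac{(\partial_z-\bar z)^nf}{\sqrt{n!}},\qquad \mathcal Z_n=\{z\in\mathbb C:f_n(z)=0\}.
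$$
For a finite set $S$ of nonnegative integers, let $\rho_S$ be the density of the measure
$$
B\longmapsto \mathbb E\,\#\Big(B\cap\prod_{n\in S}\mathcal Z_n\Big),\qquad B\subset\mathbb C^S .
$$
We will show that it exists and has a continuous version near the diagonal, and we always use that version. The *contact correlation* is
$$
g_{n,n+k}=\lim_{w\to z}\frac{\rho_{\{n,n+k\}}(z,w)}{\rho_{\{n\}}(z)\,\rho_{\{n+k\}}(w)}.
$$

**Theorem 1** (Abreu–Shirai [2, Theorem 2.1], with exact values). *For all $n\ge0$ and $k\ge1$ the limit exists and does not depend on $z$. With $s=n(n+3)$,*
$$
\begin{aligned}
g_{n,n+1}&=1-\frac{5(n+1)^2}{4(n+1)^4+1}<1,\\
g_{n,n+2}&=1+\frac{s+2}{4s^2+12s+13}\left(\frac{12s+7}{4s+5}+\frac{4s^2}{3(s+1)}\right)>1,\\
g_{n,n+k}&=1\qquad(k\ge3).
\end{aligned}
$$
*In particular, as $n\to\infty$,*
$$
g_{n,n+1}=1-\frac5{4n^2}+O(n^{-3}),\qquad g_{n,n+2}=\frac43+\frac1{12n^2}+O(n^{-3}).
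$$

**Previous work.** The case $(n,k)=(0,1)$ is due to Feng [6]. The one-point density $\rho_{\{n\}}$ is due to Haimi, Koliander and Romero [8]. Bellourak, Meignen, Polisano and Nahon [3] rederived that density by applying the Kac–Rice formula at the origin, where the Jacobian involves only two Taylor coefficients. Their paper treats one level at a time.

To my knowledge the only proof of Theorem 1 is that of [2]. It has five stages:

1. Orthonormality is obtained from complex Hermite polynomials and Weyl displacement operators.
2. Degenerate zeros are excluded by a Bulinskaya lemma.
3. The two-point Kac–Rice formula is applied, using the Schur complement in a $6\times6$ covariance matrix.
4. One passes to a possibly singular limit of conditional Gaussian laws.
5. The resulting moments are evaluated and divided by the density from [8].

**What is new.** The proof below removes stages 1–4 and does not use [8]. We solve the equations $f_n(z)=f_m(w)=0$ for the coefficients $\zeta_n,\zeta_m$ and change variables.

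Solving for coefficients is a known device for random polynomials; see Götze, Kaliada and Zaporozhets [7]. There the matrix to be inverted is a Vandermonde matrix, which is singular on the diagonal. Our observation is that for *distinct Landau levels* the matrix at the origin is the *identity*. The contact density can therefore be read off directly, for any number of levels at once.

In stage 5 we condition on one exponential variable, as [2] does. We compute a covariance instead of a moment, which makes the inequality for $k=2$ visible for every $n$.

Section 2 is the complete proof of Theorem 1. Section 3 contains two complements. Section 4 gives a new proof of the other central result of [2].

## 2. Proof of Theorem 1

We use the change of variables formula with multiplicities [5, Theorem 3.2.5]. If $\Phi$ is a smooth map from an open set $B\subset\mathbb R^D$ to $\mathbb R^D$ and $\gamma\ge0$ is Borel, then
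$$
\int_{\mathbb R^D}\#\{x\in B:\Phi(x)=y\}\,\gamma(y)\,dy=\int_B\gamma(\Phi(x))\,|\det D\Phi(x)|\,dx. \tag{1}
$$

### Step 1. Taylor expansion and translations

For any entire function $h=\sum_j c_jz^j/\sqrt{j!}$, set
$$
h_n=\frac{(\partial_z-\bar z)^nh}{\sqrt{n!}}=\frac1{\sqrt{n!}}\sum_{j=0}^n\binom nj(-\bar z)^jh^{(n-j)}(z).
$$
Since $h^{(j)}(0)=\sqrt{j!}\,c_j$, we get, with $c_{-1}=0$,
$$
h_n(z)=c_n+\sqrt{n+1}\,c_{n+1}\,z-\sqrt n\,c_{n-1}\,\bar z+O(|z|^2). \tag{2}
$$

For $a\in\mathbb C$, let $f^a(z)=e^{-\bar az-|a|^2/2}f(a+z)$ be the usual translate of $f$. It has the same covariance $e^{z\bar w}$ as $f$, hence the same law. Applying $\partial_z-\bar z$ repeatedly gives
$$
(f^a)_n(z)=e^{-\bar az-|a|^2/2}f_n(a+z). \tag{3}
$$
So the joint law of the sets $\mathcal Z_n$ is translation invariant, and it suffices to study $\rho_S$ near the origin.

### Step 2. Solving for the coefficients

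The variables $\tau_j=|\zeta_j|^2$ are independent exponentials of mean one. Put $\tau_{-1}=0$.

**Lemma 2.** *Let $|S|=d$. Near $0\in\mathbb C^S$ the density $\rho_S$ exists and is continuous, and*
$$
\rho_S(0)=\pi^{-d}\;\mathbb E\prod_{n\in S}\big|(n+1)\tilde\tau_{n+1}-n\tilde\tau_{n-1}\big|,
\qquad\text{where }\tilde\tau_j=\tau_j\mathbf 1_{\{j\notin S\}}. \tag{4}
$$

*Proof.* Let $\tilde f$ be $f$ with the coefficients $\zeta_S=(\zeta_j)_{j\in S}$ replaced by zero. By linearity,
$$
F(x):=\big(f_n(x_n)\big)_{n\in S}=M(x)\zeta_S+R(x),\qquad R(x)=\big(\tilde f_n(x_n)\big)_{n\in S}.
$$
Here $M$ is a smooth deterministic $d\times d$ matrix and $R$ is independent of $\zeta_S$. By (2), $M(0)=I$ and $R(0)=0$.

Fix an open ball $V$ about $0$, of radius at most $1$, on whose closure $M$ is invertible. For $x\in V$,
$$
F(x)=0\iff \zeta_S=\Phi(x),\qquad\text{where }\Phi=-M^{-1}R .
$$
Integrate first over $\zeta_S$, using (1) with $\gamma(y)=\pi^{-d}e^{-|y|^2}$, and then over $\tilde f$. For every open $B\subset V$ this gives
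$$
\mathbb E\,\#\{x\in B:F(x)=0\}=\int_B\pi^{-d}\,\mathbb E\Big[e^{-|\Phi(x)|^2}\,|\det D\Phi(x)|\Big]\,dx, \tag{5}
$$
where $\det$ is the real determinant. (The count is measurable: it is at least $r$ exactly when $\min|F|=0$ on each of some $r$ disjoint closed rational balls in $B$.)

On $|z|\le2$ we have $|\tilde f|\le W:=\sum_j|\zeta_j|2^j/\sqrt{j!}$. By Minkowski's inequality, $W$ has all moments. By Cauchy's estimates, $|\det D\Phi|\le CW^{2d}$ on $V$. Dominated convergence now shows that the expectation on the right of (5) is bounded and continuous in $x$. Thus the integrand in (5) is the required density.

At the origin, $\Phi(0)=0$ and $D\Phi(0)=-DR(0)$. By (2), $DR(0)$ is block diagonal. Its $n$th block is a map $z\mapsto bz+c\bar z$ with $|b|^2=(n+1)\tilde\tau_{n+1}$ and $|c|^2=n\tilde\tau_{n-1}$. This map has determinant $|b|^2-|c|^2$, which proves (4). ∎

### Step 3. Evaluation

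Write $J_n=|(n+1)\tau_{n+1}-n\tau_{n-1}|$ and $\mu_n=\mathbb EJ_n$. Lemma 2 gives $\rho_{\{n\}}=\mu_n/\pi$.

For $t,\alpha>0$ put $u_\alpha(t)=\alpha e^{-t/\alpha}$, and put $u_0=0$. If $\tau$ is exponential of mean one, then $\mathbb E(\alpha\tau-t)_+=u_\alpha(t)$. Hence
$$
\mathbb E|t-\alpha\tau|=t-\alpha+2u_\alpha(t). \tag{6}
$$
Let $\alpha\ge0$ and $\beta>0$, and set $p=\alpha/(1+\alpha)$, $q=\beta/(1+\beta)$. Direct integration gives
$$
\mathbb E\,u_\alpha(\tau)=\alpha p,\qquad \mathbb E\,\tau u_\alpha(\tau)=\alpha p^2,\qquad \mathbb E\,u_\alpha(\tau)u_\beta(\tau)=\frac{\alpha\beta pq}{p+q-pq}. \tag{7}
$$
Taking $\alpha=n/(n+1)$, we find
$$
\mu_n=(n+1)(1-\alpha+2\alpha p)=\frac{2n^2+2n+1}{2n+1}.
$$
Now apply (4) to $S=\{n,n+k\}$.

**The case $k\ge3$.** The indices $n\pm1$ and $n+k\pm1$ are distinct and lie outside $S$. The two factors are the independent variables $J_n$ and $J_{n+k}$, so $g_{n,n+k}=1$.

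**The case $k=1$.** Here $\tilde\tau_n=\tilde\tau_{n+1}=0$, so the product is $n\tau_{n-1}\cdot(n+2)\tau_{n+2}$. With $m=n+1$,
$$
g_{n,n+1}=\frac{n(n+2)}{\mu_n\mu_{n+1}}=\frac{(m^2-1)(4m^2-1)}{4m^4+1}=1-\frac{5m^2}{4m^4+1}.
$$
The stated expansion is immediate.

**The case $k=2$.** The two factors share only the variable $\tau=\tau_{n+1}$:
$$
J_n=(n+1)|\tau-\alpha\tau_{n-1}|,\qquad J_{n+2}=(n+2)|\tau-\beta\tau_{n+3}|,
$$
with $\alpha=\frac n{n+1}$ and $\beta=\frac{n+3}{n+2}$. Since $\alpha(1-p)=p$ and $\beta(1-q)=q$, formula (7) says that
$$
\operatorname{Cov}(\tau,u_\alpha(\tau))=-p^2,\qquad \operatorname{Cov}(u_\alpha(\tau),u_\beta(\tau))=\frac{p^2q^2}{p+q-pq}.
$$
The factors are independent given $\tau$, so (6) yields
$$
\frac{\operatorname{Cov}(J_n,J_{n+2})}{(n+1)(n+2)}
=\operatorname{Cov}\big(\tau+2u_\alpha(\tau),\,\tau+2u_\beta(\tau)\big)
=(1-2p^2-2q^2)+\frac{4p^2q^2}{p+q-pq}. \tag{8}
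$$
Here $p=\frac n{2n+1}$ and $q=\frac{n+3}{2n+5}$. In terms of $s=n(n+3)$,
$$
p+q=\frac{4s+3}{4s+5},\quad pq=\frac s{4s+5},\quad (n+1)(n+2)=s+2,\quad \mu_n\mu_{n+2}=\frac{4s^2+12s+13}{4s+5}.
$$
The two summands on the right of (8) are therefore
$$
\frac{12s+7}{(4s+5)^2}\qquad\text{and}\qquad\frac{4s^2}{3(s+1)(4s+5)}.
$$
Substituting into $g_{n,n+2}=1+\operatorname{Cov}(J_n,J_{n+2})/(\mu_n\mu_{n+2})$ gives the stated formula. For large $s$ it reads
$$
g_{n,n+2}=1+\frac{1-s^{-1}+O(s^{-2})}{4s}\cdot\frac{4s+5+O(s^{-1})}{3}=\frac43+\frac1{12s}+O(s^{-2}).
$$
Since $s^{-1}=n^{-2}+O(n^{-3})$, Theorem 1 is proved. ∎

## 3. Two complements

**Several levels.** The $n$th factor in (4) vanishes identically if $n+1\in S$ and either $n=0$ or $n-1\in S$. Otherwise it is almost surely positive. Hence *$\rho_S$ vanishes on the diagonal if and only if $S$ contains $\{0,1\}$ or three consecutive integers.* For two levels this is the observation in [2] that only $g_{0,1}$ vanishes.

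**Monotonicity.** It is also stated in [2] that $g_{n,n+1}$ increases with $n$, and that $g_{n,n+2}$ is largest at $n=2$ and decreases from there on. The first claim is clear from $g_{n,n+1}=1-5/(4m^2+m^{-2})$, where $m=n+1$.

For the second, Theorem 1 gives $g_{n,n+2}-\frac43=P(s)/(3Q(s))$, where
$$
P=4s^3-11s^2-42s-23,\qquad Q=(s+1)(4s+5)(4s^2+12s+13).
$$
This difference is negative for $n=0,1$. It equals $7/2255>0.003$ for $n=2$, and $18985/6693225<0.003$ for $n=3$, where $s=18$. For $s\ge18$ the polynomials $P$ and
$$
7P-2sP'=4s^3-33s^2-210s-161,\qquad 2sQ'-7Q=16s^4-84s^3-540s^2-885s-455
$$
are positive, because each is positive at $18$ and has only its leading coefficient positive. Thus $sP'/P<7/2<sQ'/Q$, and $P/Q$ is strictly decreasing on $[18,\infty)$.

## 4. The functional central limit theorem

From the preceding sections we use only Step 1. Put
$$
X_n(z)=e^{-|z|^2/2}f_n(z),\qquad Y_N(z)=\sum_{n<N}\big(|X_n(z)|^2-1\big),\qquad G_N(\xi)=\frac{Y_N(z_0+\sqrt N\xi)}{\sqrt N}.
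$$
Let $\kappa(\xi)=|B(0,1)\cap B(\xi,1)|/\pi$ be the normalized overlap area of two unit discs.

**Theorem 3** (Abreu–Shirai [2, Theorem 2.5]). *Fix $z_0\in\mathbb C$ and a compact set $K\subset\mathbb C$. Then $G_N$ converges in law in $C(K)$ to the centered Gaussian field $G$ with covariance $\kappa(\xi-\eta)$. For $0<\alpha<1/2$, the sequence is tight in $C^{0,\alpha}(K)$, and $G$ has paths in that space.*

In [2] the covariance is found through spectral measures of displaced number operators, a limiting Jacobi operator and the arcsine law. We instead compare $Y_N$ with an integral of $|X_0|^2-1$ over a disc, which shows directly why the overlap area appears. The weights $\lambda_n$ below are Daubechies' localization eigenvalues [4]. Comparing them with a sharp cutoff is an idea used for accumulated spectrograms in [1].

*Proof.* By (2) and (3),
$$
f^a(t)=\sum_nX_n(a)\frac{t^n}{\sqrt{n!}},\qquad |X_n(a+t)|=e^{-|t|^2/2}\,|(f^a)_n(t)|. \tag{9}
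$$
So for each $a$ the $X_n(a)$ are independent standard complex Gaussians, and $Y_N$ is stationary with variance $N$. We may take $z_0=0$. We use Wick's formula for jointly circular Gaussians with $\mathbb E|Z|^2=1$:
$$
\mathbb E\big[A\bar B(|Z|^2-1)\big]=\mathbb E[A\bar Z]\;\mathbb E[Z\bar B]. \tag{10}
$$

**Covariance.** Let $\Pi$ be Poisson of mean $N$, and put
$$
\lambda_n=\int_0^N e^{-x}\frac{x^n}{n!}\,dx=\mathbb P(\Pi>n),\qquad\text{so that}\quad \sum_n\lambda_n=N.
$$
By (9) and integration in polar coordinates,
$$
I_N(a):=\frac1\pi\int_{B(a,\sqrt N)}\big(|X_0(u)|^2-1\big)\,du=\sum_n\lambda_n\big(|X_n(a)|^2-1\big).
$$
Therefore
$$
\mathbb E\big(Y_N(a)-I_N(a)\big)^2=\sum_n(\lambda_n-\mathbf 1_{n<N})^2\le\sum_n|\lambda_n-\mathbf 1_{n<N}|=\mathbb E|\Pi-N|\le\sqrt N .
$$
This is $o(N)$, so we may replace $Y_N$ by $I_N$ when computing the limiting covariance. By (10), $\operatorname{Cov}(|X_0(u)|^2,|X_0(u+h)|^2)=e^{-|h|^2}$. Integrating first over $u$ gives
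$$
\mathbb E\,G_N(\xi)G_N(\eta)=\frac1\pi\int_{\mathbb C}e^{-|h|^2}\kappa\Big(\xi-\eta+\frac h{\sqrt N}\Big)\,dh+o(1)\longrightarrow\kappa(\xi-\eta).
$$

**Normality.** Let $L=\sum_ja_jG_N(\xi_j)$ be a finite real combination. Choose an orthonormal basis $Z$ of the complex span of the variables $X_n(\sqrt N\xi_j)$, $n<N$. It is a standard complex Gaussian vector.

Each sum $\sum_{n<N}|X_n(\sqrt N\xi_j)|^2$ equals $Z^*P_jZ$ for an orthogonal projection $P_j$. Diagonalizing $N^{-1/2}\sum_ja_jP_j$ gives
$$
L=\sum_i\theta_i(\tau_i'-1),\qquad \max_i|\theta_i|\le N^{-1/2}\sum_j|a_j|,\qquad\sum_i\theta_i^2=\mathbb EL^2,
$$
where the $\tau_i'$ are independent exponentials of mean one.

For $r\ge2$ the $r$th cumulant of $L$ is $(r-1)!\sum_i\theta_i^r$. For $r\ge3$ it tends to zero. By the method of moments and the Cramér–Wold device, the finite-dimensional laws of $G_N$ converge to those of $G$.

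Also $|\sum_i\theta_i^r|\le(\mathbb EL^2)^{r/2}$. Expressing moments through cumulants, we obtain for even $r$
$$
\mathbb EL^r\le C_r(\mathbb EL^2)^{r/2}, \tag{11}
$$
where $C_r$ depends only on $r$.

**Tightness.** Apply (2) to $f^a$ and use (9). The linear terms telescope, as observed in [2]:
$$
Y_N(a+z)=Y_N(a)+2\sqrt N\,\operatorname{Re}\big(zX_N(a)\overline{X_{N-1}(a)}\big)+O(|z|^2).
$$
By (10), the Cauchy–Schwarz inequality and Bessel's inequality,
$$
\Big|\mathbb E\big[X_N(a)\overline{X_{N-1}(a)}\,Y_N(0)\big]\Big|
=\Big|\sum_{j<N}\mathbb E[X_N(a)\bar\zeta_j]\;\mathbb E[\zeta_j\overline{X_{N-1}(a)}]\Big|\le1 .
$$
Integrate along the segment from $0$ to $z$. Since $Y_N$ has constant variance,
$$
\mathbb E\big(Y_N(z)-Y_N(0)\big)^2=-2\,\mathbb E\big[(Y_N(z)-Y_N(0))Y_N(0)\big]\le4\sqrt N\,|z|.
$$
Thus $\mathbb E|G_N(\xi)-G_N(\eta)|^2\le4|\xi-\eta|$. By (11), for even $r$,
$$
\mathbb E|G_N(\xi)-G_N(\eta)|^r\le 2^rC_r|\xi-\eta|^{r/2},\qquad \mathbb E|G_N(\xi)|^r\le C_r .
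$$
Kolmogorov's criterion [9, Chapter I, Theorem 2.1] turns these bounds into
$$
\sup_N\mathbb E\|G_N\|_{C^{0,\beta}(K)}^r<\infty\qquad\text{whenever }0<\beta<\frac12-\frac2r .
$$
Choose $\beta\in(\alpha,\frac12)$ and $r$ large. Closed balls of $C^{0,\beta}(K)$ are compact in $C^{0,\alpha}(K)$ and in $C(K)$. Markov's inequality therefore gives tightness in both spaces, and hence convergence in $C(K)$. The portmanteau theorem, applied to the same balls, shows that $G\in C^{0,\beta}(K)\subset C^{0,\alpha}(K)$ almost surely. ∎
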